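\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sc}{\mathbb S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\title{$p$-Dirichlet spaces and the chord-arc condition:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a rectifiable Jordan curve and let $1<p<\infty$. A function on
$\Gamma$ can be measured by the $p$-Dirichlet energy of its harmonic extension
to either side of $\Gamma$, or by its critical Besov seminorm. Wei and
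Zinsmeister proved that a rectifiable quasicircle is chord-arc when the energies
control the Besov seminorm, and that the opposite inequalities do not have this
consequence. We give a short proof of both facts, the same for all $p$. It also
shows that the first holds without the quasicircle hypothesis, with one energy
only, and that the opposite inequalities are true on every rectifiable Jordan
curve.
\end{abstract}

\section{Introduction and results}

The $p$-Dirichlet spaces of a Jordan domain are conformally invariant, yet their
traces carry metric information about the boundary. A theorem of Wei and
Zinsmeister \cite{WZ2} makes this precise for the chord-arc condition. The
purpose of this note is to simplify its proof.

Fix $1<p<\infty$ and a rectifiable Jordan curve $\Gamma\subset\C$, with interior
$\Omega_i$ and exterior $\Omega_e$. A measurable function $u:\Gamma\to\C$ lies
in the critical Besov space $B_p(\Gamma)$ when
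\[
\|u\|_{B_p(\Gamma)}^p=\frac1{4\pi^2}\iint_{\Gamma\times\Gamma}
\frac{|u(z)-u(\zeta)|^p}{|z-\zeta|^2}\,|dz|\,|d\zeta|
\]
is finite. We write $E$ for the space of restrictions to $\Gamma$ of functions
in $C^1(\C)$. The notations $\lesssim$ and $\simeq$ hide constants that depend
only on $p$.

Let $\D$ be the unit disk, $\Sc$ the unit circle, and $\varphi:\D\to\Omega_i$ a
Riemann map. The hyperbolic density of $\Omega_i$ is given by
$\lambda(\varphi(z))^{-1}=(1-|z|^2)|\varphi'(z)|$. For $U\in C^1(\Omega_i)$,
harmonic or not, put
\[
D_p(U)=\frac1{2\pi}\iint_{\Omega_i}|\nabla U|^p\lambda^{2-p}\,dA,
\qquad |\nabla U|^2=|U_x|^2+|U_y|^2 .
\]
With the same definition on $\D$, a change of variables gives
$D_p(U\circ\varphi)=D_p(U)$. The interior seminorm $\|u\|_i$ is the $p$-th root
of the energy of the harmonic extension of $u$. Thus
$\|u\|_i^p=D_p(P(u\circ\varphi))$ for every choice of $\varphi$, where $P$ is
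the Poisson integral.

The exterior seminorm $\|u\|_e$ is the interior seminorm of $u\circ T^{-1}$ on
the curve $T(\Gamma)$, where $T(z)=1/(z-w_0)$ and $w_0\in\Omega_i$. Since
$|T(z)-T(\zeta)|^2=|T'(z)T'(\zeta)|\,|z-\zeta|^2$, we have
\begin{equation}\label{mob}
\|u\circ T^{-1}\|_{B_p(T(\Gamma))}=\|u\|_{B_p(\Gamma)}.
\end{equation}

We need two classical facts about $\varphi$; see \cite[Chapters 2 and 3]{Dur}
and \cite[Chapters 1, 2 and 6]{Pom}. First, $\varphi$ extends to a homeomorphism
of the closures. By the F.~and M.~Riesz theorem, null sets of $\Sc$ and of
$\Gamma$ correspond, and at almost every $\theta$ both the derivative of
$t\mapsto\varphi(e^{it})$ and the radial limit of $\varphi'$ exist, and are
finite and nonzero. Second, Koebe's theorem gives
$1/4\le\lambda\delta\le1$ in $\Omega_i$, where $\delta(w)=\dist(w,\Gamma)$.

On the circle and for $p=2$, the three seminorms coincide, by a formula of
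Douglas \cite{Dou}. Its counterpart for general $p$ is Uspenskii's trace theorem
\cite{Usp,MR}, which we use in periodic form: if $W\in C^1(\D)$ has radial
limits $f$ almost everywhere, then
\begin{equation}\label{trace}
D_p(Pf)\lesssim\|f\|_{B_p(\Sc)}^p\lesssim D_p(W).
\end{equation}
(The second inequality is Hardy's inequality on radii combined with H\"older's
on concentric circles.) Taking $W=Pf$, we get
\begin{equation}\label{pull}
\|u\|_i\simeq\|u\circ\varphi\|_{B_p(\Sc)} .
\end{equation}

The curve $\Gamma$ is called $K$-chord-arc if any two of its points $a,b$ are
joined by a subarc of length at most $K|a-b|$. With diameter in place of length,
one obtains the quasicircles. Liu and Shen \cite{LS} showed that on a chord-arc
curve there is a constant $C$ such that
\begin{itemize}
\item[(a)] $\|u\|_{B_p(\Gamma)}\le C\|u\|_i$ and $\|u\|_{B_p(\Gamma)}\le C\|u\|_e$;
\item[(b)] $\|u\|_i\le C\|u\|_{B_p(\Gamma)}$ and $\|u\|_e\le C\|u\|_{B_p(\Gamma)}$.
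\end{itemize}
The converse question was answered in \cite{WZ1} for $p=2$, and in \cite{WZ2}
for all $p$.

\begin{theorem}[Main Theorem; Wei--Zinsmeister]\label{main}\leavevmode
\begin{itemize}
\item[\rm(1)] A rectifiable quasicircle on which {\rm(a)} holds for all
$u\in E$, for some $p>1$, is chord-arc.
\item[\rm(2)] Some rectifiable quasicircle satisfies {\rm(b)} for all $p>1$
without being chord-arc.
\end{itemize}
\end{theorem}

The proof of (1) in \cite{WZ2} passes through Ahlfors regularity and splits at
$p=2$. For $p\ge2$ it tests (a) on the functions $1/(z-w)$ and applies Meyer's
criterion for regularity; for $p<2$ it uses a recurrence over scales. Liu, Shen
and Yang \cite{LSY} use $1/(z-w)$ and Meyer's criterion in both ranges, with
separate estimates in each. Both proofs end with the fact that a regular
quasicircle is chord-arc. The proof of (2) in \cite{WZ2} rests on the
non-Smirnov domains of Duren, Shapiro and Shields \cite{DSS} and Kahane
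\cite{Kah}, and on Bourdaud's composition theorem \cite{Bou}.

We use none of these tools. Instead we test (a) on the Riemann maps
$\Omega_i\to\D$, which all have the same energy, and read off the chord-arc
inequality from a partition of $\Gamma$ into four arcs. For (b) we write down an
explicit extension. The result is the following stronger statement.

\begin{theorem}\label{strong}
Let $\Gamma$ be any rectifiable Jordan curve and let $1<p<\infty$.
\begin{itemize}
\item[\rm(1)] If one of the two inequalities in {\rm(a)} holds for all $u\in E$,
then $\Gamma$ is chord-arc.
\item[\rm(2)] Both inequalities in {\rm(b)} hold for all $u\in B_p(\Gamma)$,
with $C$ depending only on $p$.
\end{itemize}
\end{theorem}

\begin{remark}
The four-arc argument adapts the classical fact that one of the two conjugate
modules of a quadrilateral is at most $1$. Quadrilaterals were used in
\cite{BA} to study quasisymmetry, and in \cite{WZ1} to compare $\|\cdot\|_i$
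with $\|\cdot\|_e$. The approximation in Section~\ref{sec:one} is a form of
Lipschitz truncation. The extension in Section~\ref{sec:two} is Shepard's
interpolation formula \cite{She}, which replaces the Whitney-type operators
customary on regular sets \cite{JW}. Our proofs depend on conformal invariance,
so they do not cover the noncritical Besov spaces, to which Wei and Zinsmeister
extended part (1) of Theorem~\ref{main} in \cite{WZ3}.
\end{remark}

Section~\ref{sec:ca} contains a criterion for a curve to be chord-arc. Part (1)
of both theorems is deduced from it in Section~\ref{sec:one}, and part (2) is
proved in Section~\ref{sec:two}.

\section{Chord-arc curves}\label{sec:ca}

\begin{theorem}\label{crit}
Suppose that $\|\psi\|_{B_p(\Gamma)}\le M$ for every conformal map $\psi$ of
$\Omega_i$ onto $\D$. Then $\Gamma$ is $K$-chord-arc with
$K=4\exp(8\pi^2M^p)$.
\end{theorem}

\begin{proof}
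For subarcs $I,J$ of $\Gamma$, put
$\Lambda(I,J)=\int_I\int_J|z-\zeta|^{-2}\,|dz|\,|d\zeta|$. Suppose that both
have length at least $R$, and that an endpoint of $I$ lies within distance
$\rho>0$ of an endpoint of $J$. Parametrizing by arclength from these endpoints,
we find
\begin{equation}\label{log}
\Lambda(I,J)\ge\int_0^R\!\!\int_0^R\frac{ds\,dt}{(\rho+s+t)^2}
=\log\frac{(\rho+R)^2}{\rho(\rho+2R)}\ge\log\frac{\rho+R}{2\rho}.
\end{equation}

Let $a,b\in\Gamma$ be distinct, let $d=|a-b|$, and let $\ell$ be the length of
the shorter arc between them. We may assume $d<\ell$, so that
$r=\sqrt{d\ell}<\ell$. Cut $\Gamma$ into four consecutive, positively oriented
arcs $I_1,I_2,I_3,I_4$, where $I_1$ starts at $a$, $I_3$ starts at $b$, and both
have length $r$. Then $I_2$ and $I_4$ have length at least $\ell-r$, and they
adjoin the two ends of $I_1$. Applying \eqref{log} with $(\rho,R)=(d,r)$ and
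with $(\rho,R)=(r,\ell-r)$ gives
\begin{equation}\label{both}
\Lambda(I_1,I_3)\ge\log\frac r{2d},\qquad
\Lambda(I_2,I_4)\ge\log\frac\ell{2r}.
\end{equation}
Both lower bounds equal $\log\bigl(\frac12\sqrt{\ell/d}\,\bigr)$.

By prescribing three boundary values, choose $\psi$ so that $\psi(I_1)$ and
$\psi(I_2)$ are quarter circles. One of $\psi(I_3)$, $\psi(I_4)$ then has length
at least $\pi/2$. So there are two opposite arcs whose images both have length
at least $\pi/2$. If $I,J$ are the other two arcs, then
$|\psi(z)-\psi(\zeta)|\ge\sqrt2>1$ on $I\times J$. By \eqref{both},
\[
\log\Bigl(\tfrac12\sqrt{\ell/d}\,\Bigr)\le\Lambda(I,J)
\le4\pi^2\|\psi\|_{B_p(\Gamma)}^p\le4\pi^2M^p,
\]
that is, $\ell\le Kd$.
\end{proof}

\section{Part (1) of Theorems \ref{main} and \ref{strong}}\label{sec:one}

The inversion $T$ is smooth near $\Gamma$ and bi-Lipschitz on $\Gamma$, so it
preserves the class $E$ and the chord-arc property. By \eqref{mob}, we may
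therefore assume the interior inequality in (a).

Every $\psi$ in Theorem~\ref{crit} satisfies
$\|\psi\|_i^p=D_p(\id_\D)<\infty$. If (a) is assumed for all boundary functions
of finite energy, as in \cite{LSY}, the proof is already complete. Since we
assume it only on $E$, it remains to approximate $\psi$.

Fix $\psi$ and put $\varphi=\psi^{-1}$. By \eqref{pull}, there is a constant
$C_1$, independent of $\psi$, such that
\begin{equation}\label{hyp}
\|u\|_{B_p(\Gamma)}\le C_1\|u\circ\varphi\|_{B_p(\Sc)},\qquad u\in E.
\end{equation}

\textbf{Step 1: \eqref{hyp} holds for every Lipschitz function $u$ on $\Gamma$.}

Let $w\in\Omega_i$. An arc of length $\delta(w)$ issuing from a point of
$\Gamma$ nearest to $w$ stays within distance $2\delta(w)$ of $w$. Hence
\begin{equation}\label{mass}
m(w):=\int_\Gamma\frac{|dz|}{|z-w|^3}\ge\frac1{8\delta(w)^2}.
\end{equation}
It follows that
$\delta(w)^{p-2}\le8\delta(w)^pm(w)\le8\int_\Gamma|z-w|^{p-3}|dz|$. The right
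side is integrable over $\Omega_i$, because $p-3>-2$. By \eqref{pull} and
Koebe's theorem,
\[
\|\varphi\|_{B_p(\Sc)}^p\simeq\|\id\|_i^p
\simeq\iint_{\Omega_i}\delta^{p-2}\,dA<\infty .
\]
(This finiteness is obtained in \cite{WZ2,LSY} from tubular neighborhoods.)

Now extend $u$ to a Lipschitz function on $\C$ and mollify it. This gives
functions in $E$ that converge to $u$ and share a Lipschitz constant. Pass to
the limit in \eqref{hyp}, by Fatou's lemma on the left and by dominated
convergence on the right. The majorant is a multiple of the integrand of
$\|\varphi\|_{B_p(\Sc)}^p$.

\medskip
\textbf{Step 2: approximate $\psi$ by Lipschitz functions.}

Write $\gamma(t)=\varphi(e^{it})$ and consider the closed, $2\pi$-periodic sets
\[
G_n=\bigl\{\theta\in\mathbb R:\ t-s\le n|\gamma(t)-\gamma(s)|
\ \text{ whenever } s\le\theta\le t\le s+\pi\bigr\}.
\]
Suppose that $\gamma'(\theta)$ exists and is nonzero. For
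$s\le\theta\le t$ and $0<t-s\le\pi$, the quotient
$|\gamma(t)-\gamma(s)|/(t-s)$ is positive and continuous, and it tends to
$|\gamma'(\theta)|$ as $t-s\to0$. It is therefore bounded away from $0$, and
$\theta\in G_n$ for large $n$. So the $G_n$ increase to a set of full measure,
and $\kappa_n=|G_n\cap[0,2\pi]|/2\pi$ tends to $1$.

For $n$ so large that $\kappa_n\ge1/2$, define $u_n$ on $\Gamma$ by
\[
u_n(\gamma(t))=\exp\Bigl(\frac i{\kappa_n}\int_0^t\mathbf 1_{G_n}(\theta)\,d\theta\Bigr);
\]
the right side is $2\pi$-periodic. Then $u_n\to\psi$ pointwise. For
$0\le t-s\le\pi$, the definition of $G_n$ gives
\[
|u_n(\gamma(t))-u_n(\gamma(s))|\le2\,|G_n\cap[s,t]|
\le2\min\{t-s,\ n|\gamma(t)-\gamma(s)|\}.
\]
Thus $u_n$ is Lipschitz on $\Gamma$, and $u_n\circ\varphi$ is $\pi$-Lipschitz on
$\Sc$. By Fatou's lemma and Step 1,
\[
\|\psi\|_{B_p(\Gamma)}\le\liminf_{n\to\infty}\|u_n\|_{B_p(\Gamma)}
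\le\pi C_1\|\id\|_{B_p(\Sc)} .
\]
This bound is finite and independent of $\psi$, so $\Gamma$ is chord-arc by
Theorem~\ref{crit}. \qed

\section{Part (2) of Theorems \ref{main} and \ref{strong}}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{strong}(2)]
By \eqref{mob}, it suffices to treat the interior inequality. Let
$u\in B_p(\Gamma)$; in particular $u\in L^p(\Gamma)$. For $w\in\Omega_i$, and
with $m$ as in \eqref{mass}, average $u$ against a probability measure on
$\Gamma$:
\[
V(w)=\int_\Gamma u\,d\nu_w,\qquad d\nu_w(z)=\frac{|dz|}{m(w)\,|z-w|^3}.
\]
The function $V$ is smooth in $\Omega_i$, and the quotient rule gives
\begin{align*}
|\nabla V(w)|
&=\frac1{m(w)}\Bigl|\int_\Gamma\bigl(u(z)-V(w)\bigr)\,\nabla_w|z-w|^{-3}\,|dz|\Bigr|\\
&\le\frac3{\delta(w)}\iint_{\Gamma\times\Gamma}|u(z)-u(\zeta)|\,d\nu_w(z)\,d\nu_w(\zeta).
\end{align*}
By Jensen's inequality, \eqref{mass}, and $\delta(w)\le\min(|z-w|,|\zeta-w|)$,
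\[
|\nabla V(w)|^p\delta(w)^{p-2}\le64\cdot3^p\iint_{\Gamma\times\Gamma}
|u(z)-u(\zeta)|^p\,\frac{\min(|z-w|,|\zeta-w|)^2}{|z-w|^3\,|\zeta-w|^3}\,|dz|\,|d\zeta|.
\]
As a function of $w$, the last fraction is integrable over $\C$: its
singularities at $z$ and $\zeta$ have order one, and it is $O(|w|^{-4})$ at
infinity. By scaling, its integral is $c/|z-\zeta|^2$ for an absolute constant
$c$. Integrating in $w$ and using Koebe's theorem, we obtain
\begin{equation}\label{ext}
D_p(V\circ\varphi)=D_p(V)\lesssim\|u\|_{B_p(\Gamma)}^p .
\end{equation}

It remains to identify the boundary values of $V$. For almost every $\xi\in\Sc$,
the radial limit of $\varphi'$ at $\xi$ is finite and nonzero, and the point
$z_0=\varphi(\xi)$ satisfies
$H:=\int_\Gamma|u(z)-u(z_0)|^p|z-z_0|^{-2}|dz|<\infty$. Let $w=\varphi(r\xi)$.
Then $|w-z_0|=O(1-r)$, so Koebe's theorem gives $|w-z_0|\le N\delta(w)$ with $N$
independent of $r$. Hence $|z-z_0|\le(N+1)|z-w|$ for $z\in\Gamma$, and Jensen's
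inequality and \eqref{mass} yield
\[
|V(w)-u(z_0)|^p\le8\delta(w)^2\int_\Gamma\frac{|u(z)-u(z_0)|^p}{|z-w|^3}\,|dz|
\le8(N+1)^2H\,\delta(w)\longrightarrow0
\]
as $r\to1$. So $V\circ\varphi$ has radial limits $u\circ\varphi$ almost
everywhere. Now \eqref{trace} and \eqref{ext} give
$\|u\|_i\lesssim\|u\|_{B_p(\Gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Theorem~\ref{strong}(2), any rectifiable quasicircle that is not chord-arc
will do. We recall a standard example. Start from the boundary of the unit
square. At each stage, replace every edge either by its four quarters or by the
outward von Koch generator, made of four segments each one third as long as the
edge. Whatever the choices, the limit curve is a quasicircle; this is the
elementary half of Rohde's theorem \cite{Roh}.

For each $n\ge1$, apply the Koch rule $n$ times over the segment
$[4^{-n},2\cdot4^{-n}]$ of the bottom side, and use quarters in all other cases.
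This segment becomes a polygonal arc of length $3^{-n}$ with chord $4^{-n}$. The
resulting quasicircle has length at most $4+\sum_{n\ge1}3^{-n}$, and it is not
chord-arc because $(4/3)^n\to\infty$.
\end{proof}

\end{document}
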